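\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bV}{\mathbb{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}

\title{The range of the infinite Kronheimer construction:\\
\Large{obstructions for K3 and ALH manifolds}}
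\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tripathy and Zimet conjectured that the deformations of every flat hyperkahler orbifold $(\R^{4-r}\times T^r)/\Gamma$ are hyperkahler quotients of affine spaces of singular equivariant instantons on the dual torus, and they treated the case $r=1$. Recent work on Hitchin moduli spaces supplies the geometry predicted for $r=2$. We study the two remaining cases. For $r=4$ we disprove the conjecture for every $\Gamma$ and every choice of function spaces: a K3 manifold obtained in this way has at least sixteen independent integral anti-self-dual classes, so at most 10 of the 58 moduli can vary. For $r=3$ we show that every four-dimensional quotient with the usual Coulomb slices is flat. We also determine, with no assumption on the singularities, when an instanton on a punctured torus has finitely many $L^2$ deformations. This happens exactly when the singularities are removable ($r=4$) or of Dirac type ($r=3$).
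\end{abstract}

\tableofcontents

\section{Introduction}

Ricci-flat metrics are seldom explicit, and the hyperkahler quotient~\cite{HKLR} is one of the few devices that produces them. Kronheimer~\cite{Kr} used it to obtain the deformations of $\R^4/\Gamma$, for finite $\Gamma\subset Sp(1)$, from linear algebra.

Building on the physics literature~\cite{GLY,KTZ,TZ2}, Tripathy and Zimet~\cite{TZ} proposed to run this construction for an infinite discrete group $\hat\Gamma$ whose translations form a lattice of rank $r$. A Fourier transform turns Kronheimer's matrices into a connection and $4-r$ Higgs fields on an $r$-torus $T$. The moment map equations become the anti-self-duality equations with point sources on a finite set $F\subset T$, and the strengths of the sources are the Fayet--Iliopoulos (FI) parameters $\xi$. Tripathy and Zimet proved that $\xi=0$ returns the flat orbifold for every $r$, and that for $r=1$ the quotients are the $D_2$ ALF manifolds. Their main conjecture~\cite[\S2.7]{TZ} is that, for every $r$, one can choose function spaces whose quotients form a full-dimensional family of deformations of $\R^4/\hat\Gamma$. For $r=3$ these would be the ALH manifolds classified in~\cite{CC}. For $r=4$ they would be K3 manifolds, which is the principal motivation for the proposal.

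For $r=2$ the quotients are moduli spaces of parabolic Higgs bundles~\cite{BB,Gr}, and much is now known. Fredrickson, Mazzeo, Swoboda and Weiss~\cite{FMSW} computed the periods in type $D_4$. Dimakis, Fredrickson and Yae~\cite{DFY} proved that the periods are affine linear in the parameters and computed them in types $E_6,E_7,E_8$. Cao~\cite{Cao} showed that the latter spaces are ALG and exhaust the ALG manifolds of their types. For $r=3,4$ we know of no earlier rigorous result with $\xi\neq0$. It is noted in~\cite{TZ} that the linearized equations then fall outside the existing Fredholm theories.

We show that this difficulty cannot be overcome by a better choice of function spaces. There are two independent obstructions.

The first is local. We express the density of $L^2$ harmonic forms of an instanton through the Laplacian of a regularized Green's function. Identities of this kind are familiar for smooth instantons on $\R^4$~\cite{BCCL,CG}. Our observation is that Kato's inequality bounds the regularized Green's function on one side, whatever the singularity. An argument of B\^ocher--Brezis--Lions type~\cite{BL} then turns finite-dimensionality into a bound on the singularity. Earlier index theorems for singular monopoles~\cite{Pa,Yo} assume such a bound from the outset.

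The second obstruction is global and applies when $r=4$. As in the Nahm transform~\cite{BvB}, a quotient $M$ carries a universal connection, so that $T\setminus F$ parametrizes instantons on $M$. We combine the positivity of Weil--Petersson forms~\cite{ST} with an extension theorem for positive currents to relate the Hodge structures of $M$ and $T$. The conclusion resembles Mukai's comparison of a K3 surface with its moduli spaces~\cite{Mu}, and it leaves no room for FI parameters.

In \S\ref{sec:setup} we fix the meaning of the conjecture and state our theorems. The local obstruction is the subject of \S\ref{sec:harm}, and \S\ref{sec:three} applies it to $r=3$. The case $r=4$ is treated in \S\ref{sec:four}, which depends only on \S\ref{sec:setup}.

\vspace{.2cm}
\noindent\textbf{Statement of Results.}
\begin{itemize}
\item Theorem~\ref{thm:sing} characterizes the instantons on a punctured three- or four-torus whose space of $L^2$ harmonic forms is finite-dimensional.
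\item Theorem~\ref{thm:three} shows for $r=3$ that a solution with at most four harmonic forms is flat, whatever its singularities. The flat orbifold theorem of~\cite[\S2.5]{TZ} assumes regularity along $F$.
\item Theorem~\ref{thm:four} shows for $r=4$ that a given torus produces only countably many K3 periods up to scale.
\item Corollary~\ref{cor:main} concludes that the conjecture is false for $r=4$. It is false for $r=3$ provided that the quotients are \emph{regular} (Definition~\ref{def:quot}), as they are in the finite-dimensional theory and in~\cite{TZ}. We have not excluded an ALH quotient that fails to be regular on a dense set.
\end{itemize}

\noindent\textbf{Conventions.}
\begin{itemize}
\item Throughout, $r\in\{3,4\}$. Bundles are real with a Euclidean metric unless we complexify them.
\item $\Delta=\sum\partial_\mu^2$ is the nonpositive Laplacian, and $p_t(x,y)$ is the heat kernel of $T$.
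\item For an endomorphism, $|\cdot|$ is the Frobenius norm and $\|\cdot\|$ the operator norm.
\item $R$ is the distance to $F$, and $B_R$ is the ball of radius $R$ about a given point of $F$.
\end{itemize}

\section{Singular equivariant instantons}\label{sec:setup}

\subsection{General setup}

Let $Q=\R^4$ with its complex structures $I_1,I_2,I_3$, and put $I_0=1$. A unit vector $\zeta\in\R^3$ determines a complex structure $I_\zeta$ and a self-dual K\"ahler form $\omega_\zeta$. We use the same notation on any hyperkahler manifold.

Let $\hat\Gamma$ be a discrete group of motions preserving this structure. Let $\Lambda$ be its lattice of translations, of rank $r$, and let $\Gamma=\hat\Gamma/\Lambda\subset Sp(1)$ be its finite point group. Then $\Gamma$ acts linearly on the torus $T$ dual to $\Lambda$. We identify the tangent space of $T$ with the span of the first $r$ coordinates of $Q$. Let $F\subset T$ be a finite invariant set containing all points with nontrivial stabilizer, and put $X=T\setminus F$.

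Let $V\to X$ be an equivariant bundle of rank $n$. A \emph{configuration} $A=(\nabla_1,\dots,\nabla_4)$ consists of the components $\nabla_1,\dots,\nabla_r$ of a metric connection and, if $r=3$, a skew endomorphism $\nabla_4=\phi$. We set
$$d_A\varphi=(\nabla_\mu\varphi)_\mu\in Q\otimes V,\qquad \FF_{\mu\nu}=[\nabla_\mu,\nabla_\nu],\qquad |\FF|^2=\sum_{\mu<\nu}|\FF_{\mu\nu}|^2 .$$
We always require $d_A$ to commute with $\Gamma$. We call $A$ an \emph{instanton} if $\FF$ is anti-self-dual, and \emph{flat} if $\FF=0$. For $r=3$ the instanton equation is the Bogomolny equation. Nothing is assumed about the behavior of $A$ near $F$.

Define
$$L=d_A^*d_A=-\sum_\mu\nabla_\mu^2,\qquad D(\varphi_0,\dots,\varphi_3)=\sum_{i=0}^3I_id_A\varphi_i .$$
For an instanton, $d_A^*I_id_A=0$ for $i=1,2,3$. Moreover, $\frac14\sum_iI_i(\cdot)I_i^{-1}$ projects a $4\times4$ matrix onto the sum of its scalar and anti-self-dual parts. Hence, as differential operators,
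\begin{equation}\label{eq:weitz}
D^*D=L^{\oplus4},\qquad DD^*=L-2\FF,\qquad\text{where }(\FF a)_\mu=\sum_\nu\FF_{\mu\nu}a_\nu .
\end{equation}
The operator $D^*$ is the linearized equation together with the Coulomb gauge condition. Its \emph{harmonic forms} are
$$\Hh_A=\{a\in L^2(X,Q\otimes V)\mid d_A^*I_ia=0\text{ on $X$ for }i=0,\dots,3\},$$
and $\Hh_A^\Gamma$ is the invariant subspace.

In the conjecture, $\Gamma$ is nontrivial and $F$ is exactly the set of points with nontrivial stabilizer. The bundle $V$ is the \emph{adjoint bundle} $X\times\mathfrak{su}(\C[\Gamma])$, or its analog from~\cite[\S2.B]{TZ} when $\hat\Gamma$ does not split. If $r=3$, then $\Gamma$ acts freely on the line orthogonal to $\Lambda$ minus the origin, so $\Gamma=Z_2$. In this case $F$ has eight points, and the generator acts on $V=X\times\mathfrak{su}(2)$ by $\Ad\sigma_z$.

\subsection{Hyperkahler quotients}

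The conjecture asks for the following objects, where $s>r/2$ and $V$ is the adjoint bundle.

\begin{defn}\label{def:datum}
A \emph{Kronheimer datum} consists of:
\begin{enumerate}
\item[(i)] a Hilbert Lie group $\G$, with Lie algebra $\g$, of equivariant $H^{s+1}_{\rm loc}$ gauge transformations on $X$, containing those with compact support;
\item[(ii)] a Hilbert space $\A$ of equivariant $H^s_{\rm loc}$ sections of $Q\otimes V$, containing those with compact support and preserved by the $I_i$;
\item[(iii)] an affine space $\A(\xi)$ of configurations, modelled on $\A$, on which $\G$ acts smoothly by gauge transformations;
\item[(iv)] a weak hyperkahler metric $g$ on $\A$ such that $g(a,b)=(a,b)_{L^2}$ whenever $b$ has compact support in $X$.
\end{enumerate}
The inclusions into the local Sobolev spaces are continuous.
\end{defn}

The wording of the conjecture does not spell out the action in (iii) or the metric in (iv). Throughout~\cite{TZ} they are the gauge action and the $L^2$ metric, and this is how we read it. Condition (iv) also admits any positive renormalization of the $L^2$ metric along $F$. By Cauchy--Schwarz it gives $\|a\|_{L^2}^2\le g(a,a)$, so that $\A\subset L^2$ in all cases.

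Let $\Z\subset\A(\xi)$ be the level set of the moment maps. Invariant levels are supported on $F$~\cite[\S2.3]{TZ}, so $\Z$ consists of instantons on $X$. We use nothing else about $\xi$. As in~\cite{TZ}, the manifold points of the quotient are the orbits with trivial stabilizer.

\begin{defn}\label{def:quot}
The quotient \emph{is} the connected hyperkahler four-manifold $M$ if $\Z\to M$ is a smooth principal $\G$-bundle with a connection whose horizontal lifts $a\colon T_mM\to\A$ are $g$-orthogonal to the orbits and commute with the $I_i$. It is \emph{regular} at $m=[A]$ if moreover
\begin{equation}\label{eq:regular}
\A=a(T_mM)+\sum_{i=0}^3I_i\,d_A\g .
\end{equation}
\end{defn}

The first sentence only records how a quotient inherits its complex structures. Equation~\eqref{eq:regular} is automatic in finite dimensions. In gauge theory it follows from the linear Coulomb gauge condition $\A=d_A\g\oplus(d_A\g)^\perp$ and the identification of $T_mM$ with the harmonic forms in $\A$. These are the tools with which the manifold structure is built in~\cite[\S4]{TZ}.

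\subsection{Statement of results}

The first theorem concerns an arbitrary bundle $V$ and set $F$, and $\Gamma$ may be trivial. Dirac singularities are recalled in Fact~\ref{fact:dirac}.

\begin{thm}\label{thm:sing}
Let $A$ be a smooth instanton on $X$.
\begin{enumerate}
\item[(i)] If $r=4$, then $\dim\Hh_A^\Gamma<\infty$ if and only if $A$ extends smoothly over $F$. In all cases
$$\dim\Hh_A=4\dim\ker d_A+\frac1{4\pi^2}\int_X|\FF|^2\ \in[0,\infty].$$
\item[(ii)] If $r=3$, then $\dim\Hh_A^\Gamma<\infty$ if and only if every point of $F$ is a Dirac singularity.
\end{enumerate}
\end{thm}

For comparison, the abelian solution with a nonzero FI source has $|\FF|\sim R^{-4}$ when $r=4$, and its Higgs field is a dipole of order $R^{-2}$ when $r=3$. Any instanton with such growth therefore has infinitely many harmonic forms.

\begin{thm}\label{thm:three}
Let $r=3$, with $\Gamma$, $F$ and $V$ as in the conjecture. Every instanton with $\dim\Hh_A^\Gamma\le4$ is flat. If the quotient of a Kronheimer datum is $M$ and is regular on a nonempty open set, then $M$ is flat.
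\end{thm}

\begin{thm}\label{thm:four}
Let $r=4$, and suppose that the quotient of a Kronheimer datum is a K3 manifold $M$. Then the lattice $N\subset H^2(M;\mathbb Z)$ of anti-self-dual classes has rank at least $16$. For a fixed flat torus $T$, the triple of K\"ahler classes of $M$ takes only countably many values, up to marking and a common scale.
\end{thm}

\begin{cor}\label{cor:main}
Let $\Gamma$ be nontrivial. For $r=4$, no family of Kronheimer data has quotients forming a full-dimensional family of deformations of $Q/\hat\Gamma$. For $r=3$, the same holds for families whose quotients are regular at their manifold points. Thus part (v) of the main conjecture of~\cite{TZ} fails in these cases.
\end{cor}

\begin{proof}
For $r=4$ the deformations are K3 manifolds and orbifolds, whose periods fill a space of dimension $58$. The periods of a singular member are orthogonal to a root. By Theorem~\ref{thm:four}, those of a smooth quotient are also orthogonal to a nonzero integral class. The whole family therefore lies in a countable union of submanifolds of codimension three. Indeed, the smooth members lie in a countable union of submanifolds of dimension $3(6-3)+1=10$.

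For $r=3$, a full-dimensional family has smooth members. These are complete, simply connected, and not diffeomorphic to $\R^4$, so they are not flat. This contradicts Theorem~\ref{thm:three}.
\end{proof}

\subsection{Preliminary results}

An $H^s_{\rm loc}$ instanton is smooth in local Coulomb gauges~\cite{U2}. We may thus treat any one instanton as smooth, at the cost of changing the smooth structure on $V$.

\begin{lem}\label{lem:cap}
Let $A$ be any configuration, and let $\varphi\in H^1_{\rm loc}(X,V)$ satisfy $d_A\varphi\in L^2$. Then $\varphi\in L^2$, and there are compactly supported smooth $\varphi_j$ with $\varphi_j\to\varphi$ and $d_A\varphi_j\to d_A\varphi$ in $L^2$.
\end{lem}

\begin{proof}
We have $\bigl|d|\varphi|\bigr|\le|d_A\varphi|$. The bounded functions $f=\min(|\varphi|,k)$ lie in $H^1(T)$, because points have zero capacity. Since $r\geq3$, the Hardy and Poincar\'e inequalities give
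$$\|f/R\|_{L^2}\le C\bigl(\|df\|_{L^2}+\|f\|_{L^2(K)}\bigr)$$
for a fixed closed ball $K\subset X$. Letting $k\to\infty$ shows that $|\varphi|/R\in L^2$. Now multiply $\varphi$ by cutoffs that vanish for $R<\epsilon$, equal $1$ for $R>2\epsilon$, and have gradient $O(1/R)$. Then mollify.
\end{proof}

\begin{cor}\label{cor:reg}
If the quotient is $M$ and $m=[A]$, then $a(T_mM)\subset\Hh_A^\Gamma$, and $\Hh_A$ is $L^2$-orthogonal to each $I_id_A\g$. If the quotient is regular at $m$, then $a(T_mM)=\Hh_A^\Gamma$.
\end{cor}

\begin{proof}
Testing against compactly supported elements of $\g$ gives $d_A^*a(v)=0$. Applying this to $I_iv$ gives the inclusion. The orthogonality follows from Lemma~\ref{lem:cap}, since $d_A\g\subset\A\subset L^2$. Finally, $\A$ is dense in the invariant part of $L^2$, so its orthogonal projection to $\Hh_A^\Gamma$ has dense image. Under~\eqref{eq:regular} that image is the finite-dimensional space $a(T_mM)$.
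\end{proof}

Suppose that the quotient is $M$. Choose a local section $m\mapsto A(m)$ of $\Z$, and let $\psi$ be the $\g$-valued connection form, so that $a(v)=\partial_vA-d_A\psi(v)$. The operators $\nabla_v=\partial_v+[\psi(v),\cdot\,]$ and $\nabla_\mu$ define the \emph{universal connection} on $\bV=\Z\times_\G V\to M\times X$. Its curvature satisfies $\bF(v,\partial_\mu)=a(v)_\mu$ and $\bF(v,w)\in\g$ for $v,w\in TM$. For commuting vector fields $v,w$, the Bianchi identity reads
\begin{equation}\label{eq:bianchi}
\nabla_va(w)-\nabla_wa(v)=-d_A\bF(v,w).
\end{equation}

\begin{lem}\label{lem:univ}
If $r=4$, then $\bF$ has type $(1,1)$ on $M\times X$ for every $I_\zeta$, and the universal connection is smooth for a suitable smooth structure on $\bV$.
\end{lem}

\begin{proof}
The part of $\bF$ along $X$ is anti-self-dual. The mixed part is $I_\zeta$-invariant because $a(I_\zeta v)=I_\zeta a(v)$. For the part along $M$, differentiate $d_A^*a(w)=0$ in the direction $v$, antisymmetrize, and use~\eqref{eq:bianchi}. This gives
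$$L\,\bF(v,w)=-2\sum_\mu[a(v)_\mu,a(w)_\mu].$$
The right side is unchanged when $I_\zeta$ is applied to both $v$ and $w$. So $\varphi=\bF(I_\zeta v,I_\zeta w)-\bF(v,w)\in\g$ satisfies $L\varphi=0$ on $X$. Pairing with the approximations of Lemma~\ref{lem:cap} gives $d_A\varphi=0$. Since the action is free, $\varphi=0$.

The connection is therefore Hermitian Yang--Mills. As $s>2$, it is locally of class $W^{1,p}$ for some $p>4=\frac12\dim(M\times X)$. Hence it is smooth in local Coulomb gauges~\cite{U2}.
\end{proof}

We will use the following two results on monopoles.

\begin{fact}\label{fact:dirac}
Let $r=3$ and let $A$ be an instanton.
\begin{enumerate}
\item[(i)] \emph{(Mochizuki--Yoshino~\cite{MY}.)} A point $p\in F$ is a Dirac singularity if and only if $|\phi|=O(1/R)$ near $p$. In that case $V\otimes\C$ splits near $p$ into line bundles, of degrees $k_{p,j}$ on small spheres, and $\phi=\frac{i}{2R}\operatorname{diag}(k_{p,j})+O(1)$.
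\item[(ii)] \emph{(Yoshino~\cite{Yo}.)} If all points of $F$ are Dirac singularities, then the two Dirac operators coupled to $V\otimes\C$ and $\pm\phi$, with their maximal $L^2$ domains, are Fredholm and mutually adjoint. Their indices are $\mp\sum_p\sum_{k_{p,j}>0}k_{p,j}$.
\end{enumerate}
\end{fact}

The complexification of $D^*$ is the sum of two copies of one of these Dirac operators.

\section{The space of harmonic forms}\label{sec:harm}

In this section we prove Theorem~\ref{thm:sing}. Fix a smooth instanton $A$.

\subsection{The density identity}

From now on $D$ denotes the closure of the operator on compactly supported sections, and $L$ denotes the Friedrichs extension. Then $D^*D=L^{\oplus4}$, and $\tilde L=DD^*$ is a nonnegative self-adjoint operator with kernel $\Hh_A$. By Lemma~\ref{lem:cap}, $\ker L=\ker d_A$.

We need two standard properties of heat kernels. First, by Kato's inequality, the kernel $K_t$ of $e^{-tL}$ satisfies
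\begin{equation}\label{eq:kato}
\|K_t(x,y)\|\le p_t(x,y).
\end{equation}
This holds for the Friedrichs extension of any connection Laplacian plus a nonnegative potential, with no completeness assumption~\cite{HSU,Gu}. In particular $e^{-tL}$ is trace class and $L$ has discrete spectrum.

Second, on compact subsets of $X$, the kernels of $e^{-tL}$ and $e^{-t\tilde L}$ have the usual local expansions as $t\to0$ and are $O(t^\infty)$ away from the diagonal. This holds for every nonnegative self-adjoint extension, by finite propagation speed~\cite{CGT}.

Let $\varphi_j$ be an orthonormal eigenbasis for $L$ on invariant sections, with eigenvalues $\lambda_j$. Put $k_t(x)=\tr K_t(x,x)$ and
$$k_t^\Gamma(x)=\sum_{\gamma\in\Gamma}\tr\bigl(\gamma K_t(\gamma^{-1}x,x)\bigr)=|\Gamma|\sum_je^{-t\lambda_j}|\varphi_j(x)|^2 .$$
Define $\tilde k_t$ and $\tilde k_t^\Gamma$ in the same way from $\tilde L$. For an orthonormal basis $a_l$ of $\Hh_A^\Gamma$, let
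$$\rho=|\Gamma|\sum_l|a_l|^2,\qquad \rho_0=|\Gamma|\sum_{\lambda_j=0}|\varphi_j|^2 .$$
The function $\rho$ is smooth on $X$ by interior elliptic estimates, even if the sum is infinite. The function $\rho_0$ is constant. Our regularized Green's function is
$$u=\int_0^1\bigl(np_t(x,x)-k_t^\Gamma\bigr)\,dt-\int_1^\infty(k_t^\Gamma-\rho_0)\,dt .$$
The first integrand is locally $O(t^{1-r/2})$ when $r=3$ and locally $O(1)$ when $r=4$, so the first integral converges locally uniformly. The second integral is at most a constant times $k_1^\Gamma$, so it is bounded on $X$ by~\eqref{eq:kato}. Thus $u=u_0+u_1+O(1)$, where
$$u_0=\int_0^1\bigl(np_t(x,x)-k_t\bigr)\,dt,\qquad u_1=-\sum_{\gamma\neq1}\int_0^1\tr\bigl(\gamma K_t(\gamma^{-1}x,x)\bigr)\,dt .$$
For $\gamma\neq1$, the distance from $x$ to $\gamma x$ is at least a constant times $R$. So~\eqref{eq:kato} gives
\begin{equation}\label{eq:signs}
u_0\geq0,\qquad |u_1|\le CR^{2-r}.
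\end{equation}

\begin{prop}\label{prop:density}
Let $q=|\FF|^2/4\pi^2$ if $r=4$, and $q=0$ if $r=3$. Then on $X$,
$$2\Delta u=\rho-4\rho_0-q .$$
\end{prop}

\begin{proof}
By the polar decomposition of $D$, the forms $\lambda_j^{-1/2}I_id_A\varphi_j$, for $\lambda_j>0$ and $0\le i\le3$, are an orthonormal eigenbasis for $\tilde L$ on the invariant part of $\Hh_A^\perp$. Pointwise,
$$|I_id_A\varphi_j|^2=|d_A\varphi_j|^2=\lambda_j|\varphi_j|^2+\tfrac12\Delta|\varphi_j|^2 .$$
Multiplying by $e^{-t\lambda_j}/\lambda_j$ and summing gives, as distributions on $X$,
\begin{equation}\label{eq:finite-t}
\tilde k_t^\Gamma-4k_t^\Gamma=\rho-4\rho_0+2\Delta\int_t^\infty(k_\tau^\Gamma-\rho_0)\,d\tau .
\end{equation}
Since $p_\tau(x,x)$ is independent of $x$, the last term tends to $-2\Delta u$ as $t\to0$.

On the left, the terms with $\gamma\neq1$ tend to zero locally uniformly. For an operator $\nabla^*\nabla+E$ on flat space, where $\nabla$ has curvature $\Theta$, the traces of the first three heat coefficients are~\cite{Gi}
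$$\tr1,\qquad-\tr E,\qquad\tr\Bigl(\tfrac12E^2-\tfrac16\Delta E+\tfrac1{12}\sum\Theta_{\mu\nu}^2\Bigr).$$
By~\eqref{eq:weitz}, $\tilde L$ differs from $L^{\oplus4}$ by the potential $-2\FF$. Its diagonal blocks vanish, so the terms linear in it have zero trace, while $\tr(2\FF)^2=8|\FF|^2$. Therefore
$$\tilde k_t-4k_t=(4\pi t)^{-r/2}\bigl(4t^2|\FF|^2+O(t^3)\bigr),$$
which tends to $q$.
\end{proof}

In particular $u$ is smooth on $X$. Let $G(R)=R^{2-r}/\bigl((r-2)|S^{r-1}|\bigr)$ be the Euclidean Green's function.

\begin{prop}\label{prop:flux}
Suppose that $\dim\Hh_A^\Gamma<\infty$. Then $q$ is integrable. For each $p\in F$ there is a real number $c_p^\Gamma$ such that the mean of $u$ over $\partial B_R$ is $(c_p^\Gamma+o(1))G(R)$, and
\begin{equation}\label{eq:index}
|\Gamma|\bigl(\dim\Hh_A^\Gamma-4\dim(\ker d_A)^\Gamma\bigr)=\int_Xq+2\sum_{p\in F}c_p^\Gamma .
\end{equation}
\end{prop}

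\begin{proof}
Let $\bar u(R)$ be the mean, and let $\Phi(R)=|S^{r-1}|R^{r-1}\bar u'(R)$ be the outward flux of $\nabla u$. For a small fixed $R_0$,
$$\Phi(R)=\Phi(R_0)+\frac12\int_{B_{R_0}\setminus B_R}(q+4\rho_0-\rho).$$
By hypothesis $\rho$ is integrable. Since $q\geq0$, the flux has a limit in $(-\infty,+\infty]$ as $R\to0$, and the limit is finite exactly when $q$ is integrable near $p$. If the limit were $+\infty$, integration in $R$ would give $\bar u(R)/G(R)\to-\infty$, contradicting~\eqref{eq:signs}.

So the limit is finite, and we call it $-c_p^\Gamma$. Integration in $R$ gives the asymptotics of $\bar u$. Integrating Proposition~\ref{prop:density} over $X$ gives~\eqref{eq:index}.
\end{proof}

We write $c_p^1$ for the constant obtained by forgetting the group action. By~\eqref{eq:signs}, $c_p^1\geq0$.

\subsection{A bound on the Higgs field}

For $r=3$ we have $q=0$, so we must extract information from $u_0$ itself. The next lemma is a localized Golden--Thompson inequality. We borrow its method from the proofs of the Cwikel--Lieb--Rozenblum bound for matrix potentials~\cite{FLS}.

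\begin{lem}\label{lem:GT}
Let $r=3$ and $W=\phi^*\phi$. There is $c>0$ such that, for all small $R$ and all $0<t\le R^2$,
$$\int_{B_{2R}}\bigl(np_t(x,x)-k_t(x)\bigr)\,dx\ \geq\ c\,t^{-3/2}\int_{B_R}\tr\bigl(1-e^{-tW(y)}\bigr)\,dy .$$
\end{lem}

\begin{proof}
Let $L_0$ be the Friedrichs extension of the connection Laplacian without $\phi$. Its heat kernel $K^0_t$ also satisfies~\eqref{eq:kato}. By Lemma~\ref{lem:cap}, $L$ is the form sum of $L_0$ and $W$. Put $\epsilon=t/2m$ and $S_m=(e^{-\epsilon W}e^{-\epsilon L_0})^m$. By the Trotter--Kato formula~\cite{Ka}, $S_m\to e^{-tL/2}$ strongly. Let $\chi$ be the indicator function of $B_{2R}$. Fatou's lemma for Hilbert--Schmidt norms gives
$$\int\chi k_t=\|e^{-tL/2}\chi\|_{HS}^2\le\liminf_m\int\chi(x)\,\tr(S_m^*S_m)(x,x)\,dx .$$
Here $(S_m^*S_m)(x,x)$ is the integral over $y_1,\dots,y_{2m-1}$ of
$$K^0_\epsilon(x,y_1)\,e^{-\epsilon_1W(y_1)}\,K^0_\epsilon(y_1,y_2)\cdots e^{-\epsilon_{2m-1}W(y_{2m-1})}\,K^0_\epsilon(y_{2m-1},x),$$
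where $\epsilon_m=2\epsilon$ and the other $\epsilon_j$ equal $\epsilon$, so that $\sum\epsilon_j=t$.

Apply~\eqref{eq:kato} and H\"older's inequality for Schatten norms, with exponents $t/\epsilon_j$. The trace of this product is at most the corresponding product of kernels $p_\epsilon$ times
$$\prod_j\bigl(\tr e^{-tW(y_j)}\bigr)^{\epsilon_j/t}\le\sum_j\frac{\epsilon_j}{t}\tr e^{-tW(y_j)} .$$
By the semigroup property of $p_t$,
$$np_t(x,x)-\tr(S_m^*S_m)(x,x)\geq\sum_j\frac{\epsilon_j}t\int p_{j\epsilon}(x,y)\,p_{t-j\epsilon}(y,x)\,\tr\bigl(1-e^{-tW(y)}\bigr)\,dy .$$
For $0<\tau<t$, the product $p_\tau(x,y)p_{t-\tau}(y,x)$ is at least $(4\pi t)^{-3/2}$ times the Euclidean heat kernel at time $\tau(t-\tau)/t\le R^2/4$. If $y\in B_R$, its integral over $x\in B_{2R}$ is therefore at least $ct^{-3/2}$. The lemma follows on letting $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
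(i) If $\dim\Hh_A^\Gamma<\infty$, then $\int|\FF|^2<\infty$ by Proposition~\ref{prop:flux}. So $A$ extends smoothly by Uhlenbeck's removable singularity theorem~\cite{U1}.

Conversely, suppose that $A$ extends smoothly. By Lemma~\ref{lem:cap}, $\Hh_A$ is the kernel of the elliptic operator $D^*$ on the closed torus, so it is finite-dimensional. The heat expansion is now uniform on $T$, so $u_0$ is bounded and $c_p^1=0$. The formula is then~\eqref{eq:index} for the trivial group. If $A$ does not extend, we have just seen that both sides of the formula are infinite.

(ii) Suppose that $\dim\Hh_A^\Gamma<\infty$. By Proposition~\ref{prop:flux} and~\eqref{eq:signs}, the mean of $u_0$ over $\partial B_R$ is $O(1/R)$. Hence $\int_{B_{2R}}u_0=O(R^2)$. At a point where $\|\phi\|\geq1/R$,
$$\int_0^{R^2}t^{-3/2}\tr(1-e^{-tW})\,dt\geq\int_0^{\|\phi\|^{-2}}t^{-3/2}\bigl(1-e^{-t\|\phi\|^2}\bigr)\,dt=c'\|\phi\|$$
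for a universal $c'>0$. Integrating Lemma~\ref{lem:GT} over $0<t<R^2$ therefore gives $\int_{B_R}|\phi|=O(R^2)$.

The Bogomolny equation and the Bianchi identity give $\sum_{\mu\le3}\nabla_\mu^2\phi=0$, so $|\phi|$ is subharmonic on $X$. For $x$ at distance $R$ from $p$, the mean value inequality on the ball of radius $R/2$ about $x$ gives $|\phi(x)|=O(1/R)$. By Fact~\ref{fact:dirac}(i), $p$ is a Dirac singularity. The converse is Fact~\ref{fact:dirac}(ii).
\end{proof}

\section{The case $r=3$}\label{sec:three}

We now prove Theorem~\ref{thm:three}. Let $\gamma$ generate $\Gamma=Z_2$, and let $A$ be an instanton on the adjoint bundle with $\dim\Hh_A^\Gamma<\infty$. By Theorem~\ref{thm:sing}, each of the eight points $p\in F$ is a Dirac singularity. Since $\phi$ takes values in $\mathfrak{so}(3)$, the degrees at $p$ are $(k_p,0,-k_p)$ for some $k_p\geq0$.

\begin{lem}\label{lem:local}
If $k_p>0$, then $k_p\geq4$ and $c_p^\Gamma\geq c_p^1-\frac32$. If $k_p=0$, then $A$ extends smoothly over $p$ and $c_p^\Gamma=c_p^1+\frac12$.
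\end{lem}

\begin{proof}
The difference $c_p^\Gamma-c_p^1$ is the limit of $4\pi R$ times the mean of $u_1$ over $\partial B_R$. The points $x$ and $\gamma x$ are at distance $2R$, so~\eqref{eq:kato} gives $|u_1|\le3/(8\pi R)+O(1)$. Thus $|c_p^\Gamma-c_p^1|\le\frac32$.

Suppose that $k_p>0$. Then $f=\phi/|\phi|$ maps a small sphere about $p$ to the unit sphere of $\mathfrak{su}(2)$. The nontrivial eigenbundles of $\phi$ are the pullbacks by $f$ of the tangent bundle and its dual, so $k_p=2|\deg f|$. Equivariance says that $f(-x)=-\Ad\sigma_z\,f(x)$, and $-\Ad\sigma_z$ is a reflection. Choose a point fixed by this reflection. The antipodal map acts freely, so an equivariant perturbation of $f$ makes that point a regular value. Its preimage is then a union of antipodal pairs. Hence $\deg f$ is even, and $4$ divides $k_p$.

Suppose that $k_p=0$, so that $\phi$ is bounded near $p$. Testing $\Delta|\phi|^2=2|\nabla\phi|^2$ against cutoffs shows that $\nabla\phi$, and hence $\FF$, is square-integrable near $p$. A Yang--Mills--Higgs field on a punctured three-ball with bounded Higgs field and square-integrable curvature extends smoothly~\cite{SS}. The action of $\gamma$ preserves the connection, so it extends as well. It acts on the fiber at $p$ by an element $\gamma_p\in SO(3)$ with $\gamma_p^2=1$.

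Over $\partial B_R/\Gamma=\mathbb{RP}^2$, the bundle $V/\Gamma$ is the sum of a trivial line and two copies of the nontrivial line. So its class $w_2$ is nonzero. It follows that $\gamma_p\neq1$, and hence $\tr\gamma_p=-1$. By Lemma~\ref{lem:cap}, adding $p$ to $X$ does not change $L$, so the heat expansion holds uniformly near $p$. Therefore $u_1=-\tr\gamma_p/(8\pi R)+o(1/R)$, which gives $c_p^\Gamma-c_p^1=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Fact~\ref{fact:dirac}(ii), the index $\dim\Hh_A-4\dim\ker d_A$ of $D^*$ is $\pm2\sum k_p$. By~\eqref{eq:index} for the trivial group, it equals $2\sum c_p^1\geq0$. Thus $\sum c_p^1=\sum k_p$.

Let $\ell$ be the number of points with $k_p>0$. Equation~\eqref{eq:index} for $\Gamma$ and Lemma~\ref{lem:local} give
$$\dim\Hh_A^\Gamma\geq\sum_pc_p^\Gamma\geq4\ell-\tfrac32\ell+\tfrac12(8-\ell)=4+2\ell .$$
If $\dim\Hh_A^\Gamma\le4$, then $\ell=0$ and $A$ is smooth on $T$. Integrating $\Delta|\phi|^2=2|\nabla\phi|^2$ over $T$ gives $\nabla\phi=0$. So $A$ is flat, which is the first claim.

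Now suppose that the quotient is regular on a nonempty open set $U\subset M$. For $m\in U$, Corollary~\ref{cor:reg} gives $\dim\Hh_{A(m)}^\Gamma=4$, so $A(m)$ is smooth and flat on $T$. By~\eqref{eq:weitz}, $\Hh_{A(m)}=Q\otimes\ker d_{A(m)}$. Since $\gamma$ acts on $Q$ by $-1$, we have $\Hh_{A(m)}^\Gamma=Q\otimes e_m$ for an anti-invariant parallel section $e_m$ of pointwise unit length.

Write $a(v)=\theta(v)\otimes e_m$. The lift $a$ is smooth in $m$, so after shrinking $U$ we may choose $e_m$ and $\theta$ to be smooth in $m$. Then $\theta$ is a $Q$-valued one-form giving a quaternion-linear isomorphism $T_mM\to Q$ at each point. Take the $L^2$ inner product of~\eqref{eq:bianchi} with elements of $Q\otimes e_m$. The right side contributes nothing, by Corollary~\ref{cor:reg}. On the left, $\langle\nabla_ve_m,e_m\rangle=0$. What remains is $d\theta=0$.

Thus $\theta$ integrates to local coordinates in which all three complex structures are those of $Q$. A metric compatible with them is conformal to the flat metric, and the K\"ahler condition makes the conformal factor constant. So $M$ is flat on an open set. Ricci-flat metrics are real analytic, so $M$ is flat everywhere.
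\end{proof}

\begin{rmk}
The count above suggests a modification of the conjecture. Replace the dipole at each fixed point $p$ by two Dirac singularities at $p\pm\xi_p$, each with $k=1$, and let $\gamma$ act trivially on the fiber at $p$. The same computation gives the dimension $16-8\cdot\frac32=4$ at an irreducible solution. The positions $\xi_p$ supply the expected $24$ parameters. We have not proved that these moduli spaces are nonempty or ALH. They lie outside the conjecture, since their singular set moves.
\end{rmk}

\section{The case $r=4$}\label{sec:four}

This section contains the proof of Theorem~\ref{thm:four}. Let the quotient be a K3 manifold $M$. We do not assume that it is regular.

By Lemma~\ref{lem:univ}, $\mathcal E=\bV\otimes\C$ is a holomorphic bundle on $M\times X$ for each $I_\zeta$. The connection on each restriction $\mathcal E_x=\mathcal E|_{M\times\{x\}}$ is anti-self-dual. Since $F$ has codimension four, $H^2(X)=H^2(T)$. As with Donaldson's $\mu$-map~\cite{DK}, integration along $M$ defines a linear map
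$$\sigma\colon H^2(M;\R)\to H^2(T;\R),\qquad\sigma[\alpha]=\Bigl[\frac1{8\pi^2}\int_M\alpha\wedge\tr(\bF\wedge\bF)\Bigr].$$
By Chern--Weil theory, $\sigma$ is defined over $\mathbb Q$ and can be computed with any connection on $\mathcal E$. We will show that it embeds $N^\perp$ into $H^2(T)$. The first step is the usual computation of the Weil--Petersson form~\cite{ST}.

\begin{lem}\label{lem:WP}
Fix $\zeta$, a K\"ahler form $\omega'$ on $(M,I_\zeta)$, and an open set $X'\subset X$. Let $\bF'$ be the Chern curvature of a Hermitian metric on $\mathcal E$ over $M\times X'$. Suppose that $\omega'\wedge\bF'$ vanishes on each $M\times\{x\}$. Then
$$\Omega=\frac1{8\pi^2}\int_M\omega'\wedge\tr(\bF'\wedge\bF')$$
is a closed real $(1,1)$-form on $X'$ representing $\sigma[\omega']|_{X'}$. For a universal $c>0$ and all $y\in T_xX'$,
$$\Omega(y,I_\zeta y)=c\,\bigl\|(\iota_y\bF')|_{M\times\{x\}}\bigr\|^2_{L^2(\omega')}\geq0 .$$
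\end{lem}

\begin{proof}
Only the last formula needs checking. The product of the parts of $\bF'$ along $M$ and along $X'$ contributes nothing, by hypothesis. Over a complex line in $X'$ with coordinate $z$, the mixed part is $B=dz\wedge\beta-d\bar z\wedge\beta^\dagger$, where $\beta$ is an endomorphism-valued $(0,1)$-form on $M$. Then
$$\tr(B\wedge B)=2\,(i\,dz\wedge d\bar z)\wedge\bigl(-i\tr(\beta\wedge\beta^\dagger)\bigr).$$
The product of the last factor with $\omega'$ is a universal positive multiple of $|\beta|^2$ times the volume form of $M$.
\end{proof}

\begin{lem}\label{lem:plus}
There is $\kappa>0$ such that $\sigma[\omega_\zeta^M]=\kappa[\omega_\zeta^T]$ for all $\zeta$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:WP} to $\omega_\zeta^M$ and the given metric. The quadratic form $y\mapsto c\|(\iota_y\bF)|_{M\times\{x\}}\|^2$ does not depend on $\zeta$. It is invariant under every $I_\zeta$ by Lemma~\ref{lem:univ}, so it equals $\kappa(x)|y|^2$. Thus $\Omega=\kappa(x)\omega_\zeta^T$, and $d\Omega=0$ forces $\kappa$ to be constant. It is nonzero because the horizontal lifts $a(v)$ are nonzero.
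\end{proof}

Next we vary the K\"ahler class of $M$. This requires some control on the points $x$ where $\mathcal E_x$ becomes more reducible. Let $b(x)$ be the dimension of the space of parallel endomorphisms of $\mathcal E_x$, and let $Z\subset X$ be the set where $b$ exceeds its minimum.

\begin{lem}\label{lem:jump}
The set $Z\cup F$ is compact and countable.
\end{lem}

\begin{proof}
For every $\zeta$, the Bochner formula identifies the parallel endomorphisms of $\mathcal E_x$ with the holomorphic ones. By Grauert's semicontinuity theorem, $Z$ is a proper closed analytic subset of $X$ for every $I_\zeta$. Suppose that it had a component of positive dimension. At a general point, that component would have a real two-dimensional tangent plane invariant under both $I_1$ and $I_2$. This is impossible, so $Z$ is closed and discrete in $X$.
\end{proof}

\begin{prop}\label{prop:minus}
If $\eta\in H^2(M;\R)$ is anti-self-dual and orthogonal to $N$, then $\sigma(\eta)$ is anti-self-dual.
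\end{prop}

\begin{proof}
An integral class outside $N$ has type $(1,1)$ for exactly two values of $\zeta$. So for all but countably many $\zeta$, the Picard lattice of $(M,I_\zeta)$ is $N$. Fix such a $\zeta$, and represent $\eta$ by a harmonic form. For small $\epsilon>0$, the form $\omega'=\omega_\zeta^M+\epsilon\eta$ is K\"ahler. Both $\omega_\zeta^M$ and $\omega'$ are orthogonal to $N$, so every coherent sheaf on $(M,I_\zeta)$ has degree zero for both. In particular the two K\"ahler forms define the same stable bundles.

Put $X'=X\setminus Z$. We claim that $\mathcal E$ has a smooth metric over $M\times X'$ satisfying the hypothesis of Lemma~\ref{lem:WP} for $\omega'$.

We first work near a point $x_0\in X'$. The parallel endomorphisms of the $\mathcal E_x$ form a smooth vector bundle over $X'$, since they are the kernels of a smooth family of elliptic operators and have constant dimension. Choose a Hermitian one at $x_0$ whose eigenbundles are irreducible, and extend it to a smooth Hermitian section. Spectral projections then give parallel splittings $\mathcal E_x=\bigoplus_j\mathcal E_{j,x}$ that depend smoothly on $x$ near $x_0$. The summands remain irreducible by semicontinuity.

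Each summand is $\omega_\zeta^M$-stable by the Kobayashi--L\"ubke theorem~\cite{Ko}, so it is $\omega'$-stable of degree zero. By the Uhlenbeck--Yau theorem~\cite{UY}, it has a metric whose curvature wedges to zero with $\omega'$. This metric is unique up to scale. The linearized equation is the Laplacian on endomorphisms, whose kernel consists of the scalars. So the implicit function theorem lets us choose the metrics smoothly in $x$. Their direct sum is the required metric near $x_0$.

Any two metrics of this kind on a given $\mathcal E_x$ have the same Chern connection, because the identity map between them is holomorphic and hence parallel. Their convex combinations then have that connection too. A partition of unity on $X'$ now proves the claim.

Lemma~\ref{lem:WP} yields a closed semipositive $(1,1)$-form $\Omega$ on $X'=T\setminus(Z\cup F)$ representing $\sigma[\omega']$. Harvey's theorem~\cite{Ha} states that a closed positive current of bidimension $(p,p)$ extends, as a closed positive current, across any closed set of zero $(2p-1)$-dimensional Hausdorff measure. By Lemma~\ref{lem:jump} it applies here with $p=1$. So $\Omega$ extends to a closed $(1,1)$-current on $T$.

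The restriction $H^2(T)\to H^2(X')$ is injective, since $H_2(T)$ is generated by two-tori that can be translated off a countable set. So the extended current represents $\sigma[\omega']$, which therefore has type $(1,1)$ for $I_\zeta$. By Lemma~\ref{lem:plus}, so does $\sigma(\eta)$. The self-dual part of $\sigma(\eta)$ is thus proportional to $\omega_\zeta^T$ for all but countably many $\zeta$, and so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The subspace $N^\perp\subset H^2(M;\R)$ is defined over $\mathbb Q$. It is the direct sum of the self-dual classes and the anti-self-dual classes orthogonal to $N$. By Lemma~\ref{lem:plus} and Proposition~\ref{prop:minus}, $\sigma$ maps the first summand isomorphically to the self-dual classes of $T$ and maps the second into the anti-self-dual classes.

A rational class in $N^\perp\cap\ker\sigma$ is therefore anti-self-dual, so it lies in $N\otimes\mathbb Q$. Since $N$ is negative definite, that class is zero. As $\sigma$ is defined over $\mathbb Q$, it is injective on $N^\perp$. Hence
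$$22-\rk N=\dim N^\perp\le b_2(T)=6 .$$
Finally, $[\omega_\zeta^M]=\kappa\,(\sigma|_{N^\perp})^{-1}[\omega_\zeta^T]$. After marking $M$, there are only countably many possibilities for the pair $(N,\sigma)$.
\end{proof}

\begin{rmk}
The theorem concerns exact quotients. It makes no claim about the formal expansions in $\xi$ computed in~\cite{KTZ,TZ2}. The inequality $\rk N\geq16$ comes from $b_2(T)=6$, which suggests that an exact construction of general K3 metrics must resolve the dual orbifold $T/\Gamma$ as well. Mukai duality~\cite{Mu} has this form, but its input is already a K3 metric.
\end{rmk}

\end{document}
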